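# Cable bases for Kauffman bracket skein modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Kauffman bracket skein module of every knot exterior, with coefficients extended to rational functions of $t$ and the meridian, has a basis made of parallel copies of one knot. That knot may be chosen in any homotopy class. Likewise, the generic skein module of every homology sphere has a basis of cables of one knot. Over Laurent polynomials the situation is rigid. Among knots that are not satellites, a finite cable basis over the meridian, with even linking number, exists only for two-bridge knots. It follows that the skein module recognizes each twist knot among these knots.

## 1 Introduction

The first hyperbolic manifolds to have their Kauffman bracket skein modules computed were the twist knot exteriors. Bullock and Lo Faro [BL] found a basis $\{x^ly^m \mid m\le q\}$, where $x$ is a meridian, $y$ is one more knot, and $q$ is the number of twists. Lê [L] obtained a basis of the same shape for every two-bridge knot. He used it to compare the colored Jones polynomial with the noncommutative $A$-polynomial of [FGL]. Two-bridge links [LT] and torus knots [Ma] have also been computed. All of these arguments start from a group with two generators.

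Much less is known in general. Cables of a suitable link span, but the link has many components [B2, BFK]. The module of a knot exterior can have torsion [C]. It becomes finite dimensional once nonzero polynomials in $t$ and $x$ are inverted [BD], as does the module of a closed manifold over $\mathbb Q(t)$ [GJS]. These finiteness theorems do not describe a basis. Powers of a single curve are known to form a basis in some closed examples, where the module is a flat deformation of a reduced character ring and the trace of the curve separates the characters [DKS].

This paper determines how much of the twist knot answer is general. Over the field of fractions, one extra knot always suffices. No hypothesis on the character variety is needed, and the knot may even be null-homotopic, so that its trace separates nothing. The new step is to let one pure braid act on all the cables at once. The density theorem of Kuperberg and Ming [KM], which follows work of Freedman, Larsen and Wang [FLW], then lets us move the different cables independently.

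Over Laurent polynomials we prove a converse to Lê's theorem. This part uses only $t=-1$. It rests on the orbifold theorem and on ideal points found by Paoluzzi and Porti [PP]. The condition on traceless characters that appears is a complex version of one studied by Zentner [Z].

These results fall short of the main open problem in the subject, Przytycki's conjecture that a manifold without closed essential surfaces has a torsion free skein module [Ki, Problem 1.92]. We do not prove it. We also give no formula for the knot $y$ or for the dimension, and the converse is not proved for satellites.

## 2 The theorems

Let $M$ be a compact, connected, oriented 3-manifold, and let $R$ be a commutative ring with a unit $t$. The skein module $K(M;R)$ is spanned by isotopy classes of framed links in $M$, including the empty link $1$. The relations are $L_\times=tL_0+t^{-1}L_\infty$ and $L\sqcup\bigcirc=-(t^2+t^{-2})L$. They preserve homology mod 2, so the module is a direct sum of pieces $K_h(M;R)$, $h\in H_1(M;\mathbb Z/2)$.

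For a framed knot $y$, write $y^m$ for $m$ parallel copies. A *cable* of a link takes any number of parallel copies of each component. Put $F=\mathbb Q(t)$.

Let $E$ be the exterior of a link in $S^3$, with meridians $x=(x_1,\dots,x_s)$. Adding meridians near the boundary makes $K(E;F)$ an $F[x]$-module. The space
$$K^x(E)=K(E;F)\otimes_{F[x]}F(x)$$
has finite dimension over $F(x)$ by [BD, Theorem 1.2].

**Theorem 1.** *Let $E$ be the exterior of a link in $S^3$, and let $d=\dim K^x(E)$.*

*(a) Every free homotopy class of $E$ contains a framed knot $y$ such that $1,y,\dots,y^{d-1}$ is a basis of $K^x(E)$.*

*(b) Suppose the link is a knot and $K(E;F)$ is generated over $F[x]$ by $\mu$ elements. Then there is a framed knot $y$ such that $\{x^ly^m\mid m\le 2\mu+2\}$ spans $K(E;F)$ over $F$.*

**Theorem 2.** *Let $M$ be closed, and let $d=\dim K(M;F)$.*

*(a) If $H_1(M;\mathbb Z/2)=0$, every free homotopy class contains a framed knot $y$ such that $1,y,\dots,y^{d-1}$ is a basis of $K(M;F)$.*

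*(b) In general, $K(M;F)$ is spanned by the cables of a link with $\max\{1,\dim H_1(M;\mathbb Z/2)\}$ components.*

For the converse, put $\Lambda=\mathbb C[t^{\pm1}]$. A link in a knot exterior is *even* if it is null-homologous mod 2.

**Theorem 3.** *Let $J$ be a nontrivial knot in $S^3$ that is not a satellite, with exterior $E$ and determinant $p$. The following are equivalent.*

1. *$J$ is a two-bridge knot.*
2. *$K(E;\Lambda)$ has a $\Lambda$-basis $\{x^ly^m\mid m\le q\}$ for some $q$ and some even knot $y$.*
3. *$K(E;\Lambda)$ is generated over $\Lambda[x]$ by finitely many even links.*
4. *$K(E;\Lambda)$ is generated over $\Lambda[x]$ by $(p+1)/2$ elements.*

The skein algebra of the boundary torus acts on $K(E;\Lambda)$. We identify the boundary tori of different knots by their meridians and longitudes.

**Theorem 4.** *Let $J$ be a knot that is not a satellite. Suppose its skein module is isomorphic to that of a twist knot, as a $\mathbb Z/2$-graded module over the skein algebra of the torus. Then $J$ is that twist knot.*

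## 3 Initial presentation

In Sections 3–5 we send $t$ to a fixed transcendental complex number, and write $K(M)$ for $K(M;\mathbb C)$. This is the field extension $F\subset\mathbb C$. It does not affect whether a given set of links spans or is independent, before or after inverting polynomials in $x$.

We use the standard recoupling theory of [KL]. A strand of *color* $c$ consists of $c$ parallel strands carrying the Jones–Wenzl idempotent. We denote this object by $V_c$. A knot $y$ of color $c$ is the skein $e_c(y)$, where
$$e_0=1,\qquad e_1=y,\qquad e_{c+1}=ye_c-e_{c-1}.$$
Thus $e_c$ is monic of degree $c$. For a link $L$ and a vector $c$ of colors, $e_c(L)$ is defined component by component. It is a linear combination of cables of $L$.

Tensor products of the $V_c$ decompose by the Clebsch–Gordan rule. In particular, with $D=\sum c_i$,
$$V_k\text{ is a summand of }V_{c_1}\otimes\dots\otimes V_{c_m}\iff k\equiv D\!\!\pmod 2\ \text{ and }\ 2\max c_i-D\le k\le D.\tag{1}$$

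Choose a handle decomposition of $M$ with one 0-handle $B$ and at least one 1-handle. Let $H$ be the union of $B$ and the 1-handles. Call a link in $H$ *standard* if it meets each 1-handle in parallel arcs with the product framing. Every framed link in $M$ is isotopic to a standard one. The class of a standard link in $H_1(H;\mathbb Z/2)$ records the parity of the number of arcs in each handle.

**Lemma 3.1.** *If $\alpha\in H_1(H;\mathbb Z/2)$ maps to $h$, then $K_h(M)$ is spanned by standard links of class $\alpha$.*

*Proof.* The kernel of $H_1(H;\mathbb Z/2)\to H_1(M;\mathbb Z/2)$ is generated by the attaching curves of the 2-handles. Take a link in $H$ and add a copy of an attaching curve, very close to $\partial H$ and framed by $\partial H$. In $M$ the new component bounds a disk that misses the rest of the link. So the skein is multiplied by the nonzero scalar $-t^2-t^{-2}$. Repeating this brings the class of any link of degree $h$ to $\alpha$. ∎

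Now fix a framed link $L_0\subset H$ with $r\ge1$ components. Fix distinct vectors $c^1,\dots,c^n$ of $r$ positive colors, with $c^j\le c^{j+1}$ in every entry. Let $h_j$ be the degree of $e_{c^j}(L_0)$.

Let $L$ be a standard link homotopic to $L_0$, with no component contained in $B$. The coloring $c^j$ colors the points of $L\cap\partial B$. Let $W_j$ be the skein space of $B$ relative to these colored points. It is finite dimensional. Attaching the colored arcs of $L$ that lie in the 1-handles defines a linear map
$$\Phi_j\colon W_j\to K_{h_j}(M).$$
The colored tangle $L\cap B$ is a vector $v_j\in W_j$, and $\Phi_j(v_j)=e_{c^j}(L)$.

**Lemma 3.2.** *Let $U_j\subset K_{h_j}(M)$ be finite dimensional subspaces. Then $L$ can be chosen so that, for every $j$,*

- *the image of $\Phi_j$ contains $U_j$;*
- *$v_j\ne0$;*
- *each component of $L$ meets $\partial B$ in at least four points.*

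*Proof.* Let $\alpha_j\in H_1(H;\mathbb Z/2)$ be the class of the $c^j$-cable of $L_0$. By Lemma 3.1, $U_j$ lies in the span of finitely many standard links of class $\alpha_j$. Choose $a$ so that all these links, for all $j$, have at most $a$ arcs in each handle. Let $C$ be the largest entry of $c^n$.

Make $L_0$ standard. Push fingers of each component through each 1-handle, until every component has at least $\max\{a,2C\}$ arcs in every handle. This does not change the classes $\alpha_j$. Then change crossings inside $B$ so that the tangle there is trivial. Call the result $L$.

The third property is clear. For the second, pair $v_j$ with its mirror image. The result is a colored unlink in $S^3$. Its value is a product of quantum integers, up to sign and a power of $t$, so it is nonzero.

For the first, let $L'$ be one of the chosen links of class $\alpha_j$. Consider a handle in which $L'$ has $a'$ arcs. The identity of $V_1^{\otimes a'}$ is a sum of morphisms, each factoring through some $V_k$ with $k\le a'$ and $k\equiv a'\pmod 2$.

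Let $D$ be the sum of the colors that $c^j$ assigns to the arcs of $L$ in this handle. Then $D\equiv a'\pmod2$ and $D\ge\max\{a,2C\}$. By (1), each of these $V_k$ is a summand of the colored bundle of arcs of $L$. So the identity of $V_1^{\otimes a'}$ is a sum of morphisms that factor through that bundle.

Make this substitution in every handle, and slide the two factors of each term out of the ends of the handle into $B$. This writes $L'$ as $\Phi_j$ of an element of $W_j$. ∎

## 4 Sufficient braids

Fix $L$ as in Lemma 3.2, and let $P$ be the pure braid group on the points of $L\cap\partial B$. Inserting a braid in a collar of $\partial B$ gives an action of $P$ on each $W_j$.

The same insertion turns $L$ into a framed link $L_\beta$. A pure braid can be undone by crossing changes, so $L_\beta$ is homotopic to $L$. The point is that one braid serves for all the colorings:
$$e_{c^j}(L_\beta)=\Phi_j(\beta v_j),\qquad j=1,\dots,n.\tag{2}$$

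We use the following result.

**Theorem** (Kuperberg–Ming [KM]). *Let $t$ be transcendental, and let $W$ be the skein space of a ball relative to colored points on its boundary. Then the image of the pure braid group is Zariski dense in $PGL(W)$.*

**Lemma 4.1.** $2\le\dim W_1<\dim W_2<\dots<\dim W_n$.

*Proof.* Let $N$ be the number of points of $L\cap\partial B$. For a vector $c$ of $r$ nonnegative colors, give each point the color of its component. Let $I(c)$ be the space of $SL_2(\mathbb C)$-invariant polynomials in $N$ vectors of $\mathbb C^2$, with these colors as multidegree. By the Clebsch–Gordan rule, $\dim W_j=\dim I(c^j)$.

We claim that $\dim I(c)\ge2$ whenever $c\neq0$. Write $[ab]$ for the determinant of the vectors at points $a$ and $b$. Choose four points $1,2,3,4$ on a component of color $k>0$. Each component has an even number of points, so the remaining points can be paired within their components. Let $f$ be the product of the determinants of these pairs, each raised to its color. Then
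$$([12][34])^kf\qquad\text{and}\qquad([13][24])^kf$$
are independent elements of $I(c)$.

Nonzero finite dimensional spaces $A,A'$ of polynomials satisfy $\dim(AA')\ge\dim A+\dim A'-1$, as one sees from leading monomials. Apply this to
$$I(c^j)\,I(c^{j+1}-c^j)\subset I(c^{j+1}).$$
It gives $\dim W_{j+1}\ge\dim W_j+1$. ∎

**Lemma 4.2.** *The image of $[P,P]$ is Zariski dense in $\prod_j SL(W_j)$.*

*Proof.* Commutators have determinant one. Let $G\subset\prod_j SL(W_j)$ be the Zariski closure of the image. The group $P$ is dense in the perfect group $PGL(W_j)$, so $[P,P]$ is dense there too. Hence $G$ maps onto $PGL(W_j)$, and therefore onto $SL(W_j)$.

The Lie algebra of $G$ thus maps onto each summand of $\bigoplus_j\mathfrak{sl}(W_j)$. By Lemma 4.1 these summands are simple and pairwise non-isomorphic. So the kernels of the projections are distinct maximal ideals with simple quotients. By the Chinese remainder theorem the Lie algebra of $G$ is the whole sum. The product group is connected, so it equals $G$. ∎

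**Proposition 4.3.** *Given finite dimensional subspaces $U_j\subset K_{h_j}(M)$, there are finite dimensional subspaces $U_j'$ with $U_j\subset U'_j\subset K_{h_j}(M)$, and a family of framed links $L'$ homotopic to $L_0$, such that the tuples*
$$\big(e_{c^1}(L'),\dots,e_{c^n}(L')\big)$$
*form a Zariski dense subset of $U_1'\times\dots\times U_n'$.*

*Proof.* Let $U'_j$ be the image of $\Phi_j$, and take the links $L_\beta$ with $\beta\in[P,P]$. Each $v_j$ is nonzero and $\dim W_j\ge2$. So the orbit of $(v_1,\dots,v_n)$ under $\prod SL(W_j)$ is $\prod(W_j\setminus0)$. By Lemma 4.2 its orbit under $[P,P]$ is Zariski dense in $\prod W_j$. Apply the surjections $\Phi_j$ and use (2). ∎

## 5 Bases

**Lemma 5.1.** *The empty link is nonzero in $K^x(E)$.*

*Proof.* Fill $E$ to obtain $S^3$, and give the cores of the solid tori colors $k=(k_1,\dots,k_s)$. The Kauffman bracket defines a functional $\phi_k$ on $K(E)$ with
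$$\phi_k(x_i\sigma)=-(t^{2k_i+2}+t^{-2k_i-2})\,\phi_k(\sigma).$$
The value $\phi_k(1)$ is a Laurent polynomial in $t$ that equals $\pm\prod(k_i+1)$ at $t=-1$. So it is nonzero.

If a polynomial $f(x)$ kills the empty link, then $f$ vanishes at all these tuples of eigenvalues. They form a product of infinite sets, so $f=0$. ∎

*Proof of Theorem 1(a).* The case $d=1$ is Lemma 5.1, so assume $d\geq 2$. Let $y_0$ be a framed knot in the given homotopy class. Take $L_0=y_0$, $n=d-1$ and $c^j=j$.

Extend the empty link to a basis $1,b_1,\dots,b_n$ of $K^x(E)$ consisting of links. The meridians generate $H_1(E;\mathbb Z/2)$ and act invertibly on $K^x(E)$. After adding meridians we may therefore assume that $b_j$ has degree $h_j=j[y_0]$.

Apply Proposition 4.3 with $U_j=\mathbb Cb_j$. The map
$$(u_1,\dots,u_n)\longmapsto 1\wedge u_1\wedge\dots\wedge u_n\in\textstyle\bigwedge^d_{\mathbb C(x)}K^x(E)$$
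is $\mathbb C$-multilinear on $\prod U_j'$, and it is nonzero at $(b_1,\dots,b_n)$. It cannot vanish on a Zariski dense set. So $1,e_1(y),\dots,e_{d-1}(y)$ is a basis for some $y$ homotopic to $y_0$. Since $e_j$ is monic of degree $j$, so is $1,y,\dots,y^{d-1}$. ∎

*Proof of Theorem 1(b).* Put $V=K(E)$, and choose a surjection $\mathbb C[x]^\mu\to V$. Choose finite dimensional spaces $U_{\rm ev}$ and $U_{\rm odd}$, of even and odd degree, that together generate $V$ over $\mathbb C[x]$.

Let $L_0$ be a knot of odd degree, $n=2\mu+2$ and $c^j=j$. Apply Proposition 4.3 with $U_j=U_{\rm ev}$ for even $j$ and $U_j=U_{\rm odd}$ for odd $j$. Put $Y=\prod U_j'$.

A tuple $(u_j)\in Y$ fails to generate $V$ exactly when there are $a\in\mathbb C$ and a nonzero functional $f$ on $V/(x-a)V$ that kills every $u_j$. Up to scaling $f$, the pairs $(a,f)$ form an algebraic subset of $\mathbb C\times\mathbb P^{\mu-1}$. Its dimension is at most $\mu$.

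Each such $f$ is nonzero on $U_{\rm ev}$ or on $U_{\rm odd}$, and hence on at least $\mu+1$ of the spaces $U'_j$. So the tuples it kills form a subspace of codimension at least $\mu+1$ in $Y$. The tuples that fail to generate therefore lie in a subvariety of dimension at most $\dim Y-1$.

By density, $e_1(y),\dots,e_n(y)$ generate $V$ over $\mathbb C[x]$ for some $y$. ∎

*Proof of Theorem 2.* The dimension $d$ is finite by [GJS].

In case (a), $M$ is a rational homology sphere. Its trivial character is then isolated, and the empty link is nonzero in $K(M;F)$ by [D, Proposition 2.5 and Corollary 1.7]. The grading is trivial. The proof of Theorem 1(a) applies with $\mathbb C$ in place of $\mathbb C(x)$.

In case (b) we may assume $d\ge1$. Choose a link $L_0$ with the stated number of components, whose classes generate $H_1(M;\mathbb Z/2)$. Choose a basis $b_1,\dots,b_d$ of $K(M)$ consisting of links.

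The degree of $e_c(L_0)$ depends only on $c$ mod 2, and every degree occurs. So there are strictly increasing vectors $c^1,\dots,c^d$ of positive colors for which $h_j$ is the degree of $b_j$. Apply Proposition 4.3 with $U_j=\mathbb Cb_j$.

The multilinear map $u_1\wedge\dots\wedge u_d$ is nonzero on $\prod U'_j$. Hence $e_{c^1}(L'),\dots,e_{c^d}(L')$ is a basis for some $L'$. Each of these skeins is a combination of cables of $L'$. ∎

## 6 Two-bridge knots

Let $J$ be a knot with exterior $E$ and determinant $p$. Let $X$ be the variety of $SL_2(\mathbb C)$-characters of $\pi_1E$.

Setting $t=-1$ and sending a link to the product of the negated traces of its components gives a surjection from $K(E;\Lambda)$ onto $\mathbb C[X]$ [B1]. Thus $x$ becomes a function on $X$. Characters with $x=0$ are called *traceless*.

Tensoring with the nontrivial homomorphism $\pi_1E\to\{\pm1\}$ is an involution of $X$. Call its fixed points *even*. They are the characters that vanish on all elements of odd degree, so they are traceless.

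There is one reducible even character. An irreducible one is induced from the subgroup of index two, and so is binary dihedral. There are $(p-1)/2$ of these [Kl]. In all, there are $(p+1)/2$ even characters, and each comes from a representation with finite image.

**Proposition 6.1.** *Let $J$ be nontrivial and not a satellite. Suppose $\mathbb C[X]$ is a finitely generated $\mathbb C[x]$-module and every traceless character is even. Then $J$ is two-bridge.*

*Proof.* By Thurston's theorem, $J$ is a torus knot or is hyperbolic.

*Torus knots.* Let $J=T(a,b)$ with $2\le a<b$. Then $X$ has $(a-1)(b-1)/2$ curves that contain irreducible characters, and no irreducible character lies on two of them. By finiteness, each curve contains a traceless character.

That character is irreducible. Indeed, a reducible limit of irreducible characters must come from a root of the Alexander polynomial [CCGLS], and $-1$ is not a root. Hence $(a-1)(b-1)\le p-1$. Since $p\le b$, we get $a=2$.

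*Hyperbolic knots.* Let $\mathcal O$ be the orbifold with underlying space $S^3$ and cone angle $\pi$ along $J$. Its characteristic toric splitting [BS] consists of Conway spheres.

Suppose this family is not empty. Paoluzzi and Porti [PP] prove that it is then detected by an ideal point of a curve in $X$. The detected surface has meridional boundary, so $x$ is finite at that ideal point. Every function on $X$ is integral over $\mathbb C[x]$, so every function is finite there. This is impossible at an ideal point.

So the family is empty, and $\mathcal O$ is geometric by the orbifold theorem [BP].

Suppose $\mathcal O$ is hyperbolic. Its holonomy sends a meridian to an element of order two in $PSL_2(\mathbb C)$. It lifts to $SL_2(\mathbb C)$ on $\pi_1E$, because $H^2(E;\mathbb Z/2)=0$. The lift is traceless and irreducible with infinite image. So it is not even, contrary to hypothesis.

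By Dunbar's classification of the other geometric orbifolds with underlying space $S^3$ [Du], $J$ is a Montesinos knot. Let its rational tangles have denominators $\alpha_1,\dots,\alpha_n\ge2$. If $n\le2$, then $J$ is two-bridge. Suppose $n\ge3$.

The knot group maps onto the reflection group
$$\langle r_1,\dots,r_n\mid r_i^2,\ (r_ir_{i+1})^{\alpha_i}\rangle,\qquad r_{n+1}=r_1,$$
and each $r_i$ is the image of a meridian [BZ, Chapter 12]. Since $J$ is a knot, at most one $\alpha_i$ is even. Put
$$a=\cos(\pi/\alpha_1),\qquad b=\cos(\pi/\alpha_2),\qquad c=\pm\cos(\pi/\alpha_n).$$

We can choose the sign so that
$$1-a^2-b^2-c^2+2abc\ne0.\tag{3}$$
This is clear if $abc\ne0$. Otherwise one of the three denominators is $2$, and the other two, $\alpha$ and $\alpha'$, are odd. Then (3) fails only if $1/\alpha+1/\alpha'=1/2$, which is impossible.

The form $\langle u,v\rangle=-\frac12\operatorname{tr}(uv)$ on $\mathfrak{sl}_2(\mathbb C)$ is nondegenerate, and the left side of (3) is a Gram determinant. So there is a basis $w_1,w_2,w_3$ with
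$$\langle w_i,w_i\rangle=1,\qquad\langle w_1,w_2\rangle=a,\qquad\langle w_2,w_3\rangle=b,\qquad\langle w_3,w_1\rangle=c.$$
Each $w_i$ has determinant one. Send $r_1$ to $\pm w_1$, $r_2$ to $\pm w_2$, and all the other $r_i$ to $\pm w_3$. The relations hold in $PSL_2(\mathbb C)$.

Lift the resulting representation of $\pi_1E$ to $SL_2(\mathbb C)$. It is traceless. A product of three meridians has trace $\pm\operatorname{tr}(w_1w_2w_3)$, which is nonzero because the $w_i$ form a basis. So the character is not even, a contradiction. ∎

*Proof of Theorem 3.* Lê [L, Theorem 2] proves that a two-bridge knot of determinant $p$ has the basis $\{x^ly^m\mid m\le(p-1)/2\}$. Here $y$ is a curve around two punctures of a bridge sphere, so it is even. Thus (1) implies (2) and (4). Clearly (2) implies (3).

Either (3) or (4) makes $\mathbb C[X]$ finitely generated over $\mathbb C[x]$.

Under (3), every function on $X$ agrees on $\{x=0\}$ with a function invariant under the involution. So every traceless character is even.

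Under (4), there are at most $(p+1)/2$ traceless characters. The even characters already account for that many, so again all of them are even.

In both cases Proposition 6.1 gives (1). ∎

*Proof of Theorem 4.* Let the twist knot have $q\geq 1$ twists. It has determinant $2q+1$ and crossing number $q+2$. Its module is free over $\Lambda[x]$ on $q+1$ even links [BL, L], so the same rank and grading occur for $J$.

In particular $J$ is nontrivial, since the module of the unknot is not finitely generated over $\Lambda[x]$ by $q+1$ free generators: it has rank one. By Theorem 3, $J$ is two-bridge. Comparing ranks, its determinant is $p=2q+1$.

At $t=-1$, the support of the module in the character variety of the torus is the closure of the image of $X$. So the two knots have the same boundary curves of characters. The slopes detected by the ideal points of these curves are boundary slopes [CCGLS]. For a two-bridge knot every nonzero boundary slope is detected in this way [O], and the abelian curve detects zero. Hence the two knots have the same set of boundary slopes.

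For a two-bridge knot, the diameter of this set is twice the crossing number [MMR]. So $J$ has crossing number $c=q+2$, and $p=2c-3$.

Write $J$ in Conway's notation as $a_1\,a_2\cdots a_k$, up to mirror image, with all $a_i\ge1$ and $a_1,a_k\ge2$. Then $c=\sum a_i$, and $p$ is the numerator of the continued fraction $[a_1,\dots,a_k]$. There are three cases.

- If $k=1$, then $p=c$. So $c=3$ and $J$ is a trefoil.
- If $k=2$, then $p-(2c-3)=(a_1-2)(a_2-2)$. So $J$ is a twist knot.
- If $k\ge3$, put $s=a_2+\dots+a_{k-1}$. The numerator of a continued fraction with positive integer entries is at least the sum of the entries. Expanding at both ends gives $p\ge a_1a_ks+a_1+a_k$. Therefore
$$p-(2c-3)\ge(a_1a_k-2)s-a_1-a_k+3\ge(a_1-1)(a_k-1)>0,$$
which is impossible.

Thus $J$ is the given twist knot or its mirror image. Up to a common sign, the extreme boundary slopes of the twist knot are $-4$ and $2q$ for even $q$, and $0$ and $2q+4$ for odd $q$ [HT]. Mirroring negates slopes, and it preserves this pair only when $q=2$. That is the figure-eight knot, which is amphichiral. ∎
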